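\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\Symp}{\mathit{Symp}}
\newcommand{\one}{{1\hskip-2.5pt{\rm l}}}

\begin{document}
\title[A short proof of linear growth]
{A short proof of linear growth\\ on symplectically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Polterovich and Bae, every non-trivial element of
$\Symp_0$ of a symplectically hyperbolic manifold has iterates whose
differentials grow at least linearly. We derive this from a telescoping
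sum along the images of one path. For non-zero flux the proof takes a few
lines and needs only Cartan's formula. For zero flux the path is found with
Gromov's holomorphic spheres, without Floer homology.
\end{abstract}
\maketitle

\section{Introduction}

The {\em growth sequence} of a diffeomorphism $\varphi$ of a closed
connected Riemannian manifold $(M,g)$ records the largest operator norm of
the differentials of its iterates:
\[
\Gamma_n(\varphi):=\max_{m\in M}\,
\max\big(|d\varphi^{n}(m)|_g,\,|d\varphi^{-n}(m)|_g\big),\qquad n\in\N.
\]
The notation $\Gamma_n(\varphi)\gtrsim n$ means that
$n\leq C(\Gamma_n(\varphi)+1)$ for some constant $C$ and all $n$. This
property does not depend on $g$.

Suppose that $M$ carries a symplectic form $\om$. We write
$p:\wt M\to M$ for the universal cover and mark lifts by a tilde. Following
Polterovich \cite{Pol}, one calls $(M,\om)$ {\em symplectically hyperbolic}
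if $\pi_2(M)=0$ and there is a 1-form $\lambda$ on $\wt M$ with
\begin{equation}\label{eqn:hyp}
d\lambda=\wt\om,\qquad
\|\lambda\|:=\sup_{x\in\wt M}|\lambda_x|_{\wt g}<\infty .
\end{equation}
Let $\Symp_0(M,\om)$ be the group of endpoints of symplectic isotopies
starting at the identity $\one$.

Polterovich \cite{Pol} proved the theorem below for maps with a fixed point
of contractible type, and in particular for Hamiltonian diffeomorphisms. His
argument needs two fixed points of a lift with different actions. In the
Hamiltonian case he takes them from the Floer homological work of Schwarz
\cite{Sch}. Bae \cite{Bae} removed the fixed point hypothesis. To treat
non-zero flux, Bae passes to the mapping torus, estimates the cofilling
function of its twisted Hamiltonian structure, and compares two metrics on
its universal cover. Our purpose is to give a simpler proof of the resulting
statement.

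\medskip
\noindent{\bf Main Theorem.}
{\it On a symplectically hyperbolic manifold $(M,\om)$, every
$\varphi\neq\one$ in $\Symp_0(M,\om)$ satisfies
$\Gamma_n(\varphi)\gtrsim n$.}
\medskip

We look for a path in $\wt M$ whose $\lambda$-integral increases by a
definite amount each time $\wt\varphi$ is applied. Since $\lambda$ is
bounded, the lengths of its images must then grow at least linearly. The
simplification comes from noticing that the endpoints of the path need not
be fixed. They contribute an error which is bounded independently of the
path, whereas a non-zero flux through a loop becomes as large as we like
when the loop is traversed many times. This remark replaces all of the
constructions in \cite{Bae}. We need neither the vanishing of the flux group
nor the condition $\pi_2(M)=0$.

The other ingredients are known. The telescoping sum for a path between
fixed points is Polterovich's \cite[Section 2.1]{Pol}. The relation
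\eqref{eqn:cartan} between $\lambda$ and the flux appears in the work of Gal
and K\c{e}dra \cite{GK} on distortion. The Hamiltonian case still requires
holomorphic curves, through Schwarz's theorem on two action values
(Proposition \ref{prop:two}). We prove that theorem instead of quoting it,
but claim no new idea there. The proof applies the method of Gromov
\cite{Gro} to Floer's equation \cite{Fl}, as in
\cite[Section 9.1, Theorem 9.1.6]{MS2}; see \cite{AHS} for related work
avoiding Floer homology. The only results we quote are the three classical
facts of the next section, and none of them is used when the flux is
non-zero.

\section{Preliminaries}

From now on $(M,\om)$ is closed and connected, and $\lambda$ satisfies
\eqref{eqn:hyp}. Spheres in $M$ lift to $\wt M$, so $\om$ integrates to zero
over them. We fix an $\om$-compatible almost complex structure $J$ and take
$g=\om(\cdot,J\cdot)$.

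\subsection{Flux}
Let $\{\varphi_t\}_{t\in[0,1]}$ be a symplectic isotopy from $\one$ to
$\varphi$, generated by vector fields $Y_t$. Its {\em flux} is the
cohomology class of the closed 1-form
\[
\alpha:=\int_0^1\varphi_t^*(\iota_{Y_t}\om)\,dt .
\]
The isotopy is {\em Hamiltonian} if $\iota_{Y_t}\om=dH_t$ for a smooth
family of functions $H_t$ on $M$.

\begin{Thm}[Banyaga; see {\cite[Theorem 10.12]{MS1}}]\label{thm:ban}
The endpoint of a symplectic isotopy with zero flux is also the endpoint of
a Hamiltonian isotopy.
\end{Thm}

\subsection{Holomorphic curves}
We use the existence theorem behind non-squeezing, and the mean value
inequality.

\begin{Thm}[Gromov {\cite[2.3.C]{Gro}}]\label{thm:gro}
Let $\sigma$ be an area form on $\Sph^2$, and let $\widehat J$ be a smooth
almost complex structure on $\Sph^2\times M$ tamed by $\sigma\oplus\om$.
If $\om$ vanishes on $\pi_2(M)$, then every point of $\Sph^2\times M$ lies
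on a $\widehat J$-holomorphic sphere homologous to
$\Sph^2\times\{\mathrm{pt}\}$.
\end{Thm}

\begin{Lemma}[{\cite[Lemma 4.3.1]{MS2}}]\label{lem:mean}
Let $D$ be the disc of radius $\frac14$ about the origin of the
$(s,t)$-plane. There are $\hbar,C>0$ such that every smooth $u:D\to M$ with
$\partial_tu=J\partial_su$ and $\int_D|\partial_su|^2<\hbar$ satisfies
$|\partial_su(0)|^2\leq C\int_D|\partial_su|^2$.
\end{Lemma}

\section{Action on the universal cover}

\subsection{A criterion for linear growth}
Lift a symplectic isotopy $\{\varphi_t\}$ to $\wt M$ with
$\wt\varphi_0=\one$, and put $\wt\varphi:=\wt\varphi_1$. The function
\[
b(x):=\int_0^1\lambda(\wt Y_t)\big(\wt\varphi_t(x)\big)\,dt
\]
is bounded on $\wt M$, because $\lambda$ and $\wt Y_t$ are. Integrating
Cartan's formula
$\frac{d}{dt}\wt\varphi_t^*\lambda
=\wt\varphi_t^*\big(\iota_{\wt Y_t}\wt\om+d(\lambda(\wt Y_t))\big)$
over $[0,1]$ gives $\wt\varphi^*\lambda-\lambda=p^*\alpha+db$. So for every
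smooth path $c$ in $\wt M$ from $x$ to $y$,
\begin{equation}\label{eqn:cartan}
\Delta(c):=\int_{\wt\varphi\circ c}\lambda-\int_c\lambda
=\int_{p\circ c}\alpha+b(y)-b(x).
\end{equation}

\begin{Lemma}\label{lem:sum}
If there are a path $c$ and $\delta>0$ with
$\Delta(\wt\varphi^j\circ c)\geq\delta$ for all $j\geq0$, then
$\Gamma_n(\varphi)\gtrsim n$.
\end{Lemma}

\begin{proof}
Summing over $j=0,\dots,n-1$ gives
\[
n\delta\leq\int_{\wt\varphi^n\circ c}\lambda-\int_c\lambda
\leq\|\lambda\|\cdot\operatorname{length}(c)\cdot
\big(\Gamma_n(\varphi)+1\big).\qedhere
\]
\end{proof}

\subsection{Orbits with different actions}\label{sec:ham}
This subsection is needed only for zero flux. Let $\{\varphi_t\}$ be a
Hamiltonian isotopy. After reparametrizing time, we may assume that $H_t=0$
for $t\notin(\frac14,\frac34)$ and regard $t$ as a point of
$\Sph^1=\R/\Z$. The {\em action} of a smooth contractible loop
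$z:\Sph^1\to M$ is
\[
\A(z):=\int_{\wt z}\lambda+\int_0^1H_t(z(t))\,dt .
\]
The first term is the $\om$-area of any disc spanning $z$, so it does not
depend on the lift $\wt z$. By an {\em orbit} we mean a contractible loop of
the form $z(t)=\varphi_t(z(0))$.

\begin{Lemma}\label{lem:lim}
Let $z_k$ be smooth contractible loops with
$\int_0^1|\dot z_k-Y_t(z_k)|^2dt\to0$. Then, along a subsequence, $z_k$
converges uniformly to an orbit $z$ and $\A(z_k)\to\A(z)$.
\end{Lemma}

\begin{proof}
Choose a subsequence and lifts such that $\wt z_k(0)$ converges to a point
$x$. The path $t\mapsto\wt\varphi_t^{-1}(\wt z_k(t))$ has speed at most a
constant times $|\dot z_k-Y_t(z_k)|$, so its length tends to zero. Hence
$\wt z_k(t)\to\wt\varphi_t(x)$ uniformly. The limit is closed and therefore
projects to an orbit $z$. Finally,
\[
\A(z_k)=\int_0^1\big(\lambda(\wt Y_t)+H_t\circ p\big)(\wt z_k(t))\,dt+o(1)
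\longrightarrow\A(z).\qedhere
\]
\end{proof}

\begin{Prop}[Schwarz \cite{Sch}]\label{prop:two}
If $\varphi\neq\one$, then there are two orbits with different actions.
\end{Prop}

\begin{proof}
Assume that no two orbits have different actions, and let $m\in M$. We show
that $\varphi(m)=m$. For each integer $k\geq2$, choose a smooth compactly
supported function $\rho_k:\R\to[0,1]$ with $\rho_k=1$ on $[-2k,2k]$ and
$\int_\R|\rho_k'|=2$.

\smallskip
{\em Step 1: a sphere through $m$.}
View $\Sph^2$ as $(\R\times\Sph^1)\cup\{\pm\infty\}$, with coordinates
$(s,t)$ and complex structure $i\partial_s=\partial_t$. On $\Sph^2\times M$
define an almost complex structure by
\[
\widehat J(\xi,v):=(i\xi,\,Jv+B\xi),\qquad
B\partial_s:=\rho_k(s)Y_t,\quad B\partial_t:=-\rho_k(s)JY_t .
\]
It is smooth, since $B=0$ near the poles. Take an area form $\sigma$ so
large that $\sigma(\xi,i\xi)>|B\xi|^2$ for all $\xi\neq0$. Then
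$\sigma(\xi,i\xi)+|v|^2+\om(v,B\xi)>0$ for $(\xi,v)\neq0$, that is,
$\sigma\oplus\om$ tames $\widehat J$. Theorem \ref{thm:gro} gives a
$\widehat J$-holomorphic sphere through $((0,0),m)$. Its projection to
$\Sph^2$ is holomorphic of degree one, so it is the graph of a smooth map
$u_k:\Sph^2\to M$. By the definition of $\widehat J$,
\begin{equation}\label{eqn:floer}
\partial_tu_k-\rho_k(s)Y_t(u_k)=J\partial_su_k,\qquad u_k(0,0)=m .
\end{equation}

\smallskip
{\em Step 2: the energy near $s=0$ tends to zero.}
Put
\[
e_k(s):=\int_0^1|\partial_su_k|^2dt,\qquad
a_k(s):=\int_{(-\infty,s]\times\Sph^1}u_k^*\om
+\rho_k(s)\int_0^1H_t(u_k)\,dt .
\]
For $|s|\leq2k$, the contractible loop $z=u_k(s,\cdot)$ satisfies
$\A(z)=a_k(s)$ and $\int_0^1|\dot z-Y_t(z)|^2dt=e_k(s)$.
From $dH_t=\iota_{Y_t}\om$ and \eqref{eqn:floer} we get
\[
a_k'=\int_0^1\Big(\om(\partial_su_k,\,\partial_tu_k-\rho_kY_t)
+\rho_k'H_t(u_k)\Big)dt
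=e_k+\rho_k'\int_0^1H_t(u_k)\,dt .
\]
Since $\om$ vanishes on spheres, $a_k(\pm\infty)=0$, and so
$\int_\R e_k\leq2\max|H|$. Hence there are $s_k^-\in[-2k,-k]$ and
$s_k^+\in[k,2k]$ with $e_k(s_k^\pm)\leq2\max|H|/k$. By Lemma \ref{lem:lim}
we may pass to a subsequence along which $a_k(s_k^-)$ and $a_k(s_k^+)$
converge to actions of orbits. The two limits agree by assumption, so
\[
\varepsilon_k:=\int_{-2}^{2}e_k\leq\int_{s_k^-}^{s_k^+}e_k
=a_k(s_k^+)-a_k(s_k^-)\longrightarrow0 .
\]

\smallskip
{\em Step 3: an orbit starting at $m$.}
Choose $s_k\in[0,1]$ with $e_k(s_k)\leq\varepsilon_k$. On the strip
$|t|\leq\frac14$ we have $Y_t=0$, so $\partial_tu_k=J\partial_su_k$ there.
For large $k$, Lemma \ref{lem:mean} on the discs centered at $(s,0)$ gives
$|\partial_su_k(s,0)|^2\leq C\varepsilon_k$ for all $s\in[0,1]$. Thus
$u_k(s_k,0)\to m$. By Lemma \ref{lem:lim}, a subsequence of the loops
$u_k(s_k,\cdot)$ converges to an orbit starting at $m$. Hence
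$\varphi(m)=m$.
\end{proof}

\section{Proof of Main Theorem}

Take a symplectic isotopy from $\one$ to $\varphi\neq\one$. It is enough to
find a path $c$ as in Lemma \ref{lem:sum}.

Suppose first that the flux is non-zero. Then $\int_\gamma\alpha\neq0$ for
some smooth loop $\gamma$ in $M$. Reversing $\gamma$ if necessary and
traversing it several times, we arrange that
$\int_\gamma\alpha\geq2\sup|b|+1$. Let the path $c$ be a lift of $\gamma$.
Then $\wt\varphi^j\circ c$ projects to the loop $\varphi^j\circ\gamma$,
which is freely homotopic to $\gamma$. As $\alpha$ is closed,
\eqref{eqn:cartan} yields
\[
\Delta(\wt\varphi^j\circ c)\geq\int_\gamma\alpha-2\sup|b|\geq1
\qquad\text{for all }j\geq0 .
\]

Suppose now that the flux is zero. By Theorem \ref{thm:ban} we may replace
the isotopy by a Hamiltonian one as in Section \ref{sec:ham}. For this
isotopy $\alpha=dh$, where $h:=\int_0^1H_t\circ\varphi_t\,dt$.
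Proposition \ref{prop:two} gives orbits $z_\pm$ with $\A(z_+)>\A(z_-)$. Let
$x_\pm\in\wt M$ be lifts of $z_\pm(0)$. They are fixed by $\wt\varphi$,
because the orbits are contractible, and
$\A(z_\pm)=b(x_\pm)+h(p(x_\pm))$. Let $c$ be a path from $x_-$ to $x_+$.
Every $\wt\varphi^j\circ c$ has these same endpoints, so \eqref{eqn:cartan}
yields
\[
\Delta(\wt\varphi^j\circ c)=\A(z_+)-\A(z_-)>0
\qquad\text{for all }j\geq0 .
\]

In both cases Lemma \ref{lem:sum} shows that $\Gamma_n(\varphi)\gtrsim n$.
\qed

\begin{thebibliography}{MS2}

\bibitem[AHS]{AHS} A.~Abbondandolo, C.~Haug and F.~Schlenk,
{\em A simple construction of an action selector on aspherical symplectic
manifolds}, arXiv:1902.00731.

\bibitem[Bae]{Bae} Y.~Bae,
{\em The growth sequence of symplectomorphisms on symplectically hyperbolic
manifolds}, arXiv:1211.2523.

\bibitem[Fl]{Fl} A.~Floer,
{\em Symplectic fixed points and holomorphic spheres},
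Comm. Math. Phys. {\bf 120} (1989), 575--611.

\bibitem[GK]{GK} \'S.~R.~Gal and J.~K\c{e}dra,
{\em A cocycle on the group of symplectic diffeomorphisms},
arXiv:0807.1191.

\bibitem[Gro]{Gro} M.~Gromov,
{\em Pseudo holomorphic curves in symplectic manifolds},
Invent. Math. {\bf 82} (1985), 307--347.

\bibitem[MS1]{MS1} D.~McDuff and D.~Salamon,
{\em Introduction to symplectic topology}, 2nd ed.,
Oxford University Press, 1998.

\bibitem[MS2]{MS2} D.~McDuff and D.~Salamon,
{\em $J$-holomorphic curves and symplectic topology},
Amer. Math. Soc. Colloq. Publ. {\bf 52}, 2004.

\bibitem[Pol]{Pol} L.~Polterovich,
{\em Growth of maps, distortion in groups and symplectic geometry},
Invent. Math. {\bf 150} (2002), 655--686.

\bibitem[Sch]{Sch} M.~Schwarz,
{\em On the action spectrum for closed symplectically aspherical manifolds},
Pacific J. Math. {\bf 193} (2000), 419--461.

\end{thebibliography}

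\end{document}
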